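\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\newcommand{\w}[1]{\widetilde{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\f}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of closed $K$-paracontact manifolds]
{Rigidity of closed $K$-paracontact manifolds \\ and unit tangent sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the standard contact form on the unit tangent sphere bundle $T_1M$ of a closed Riemannian manifold admits a $K$-paracontact metric if and only if $M$ is locally symmetric of negative curvature, and we list all such metrics. Nothing is assumed about the curvature of $M$, its geodesic flow, or the form of the metric. We also prove that these examples account, up to finite coverings and the addition of a closed form to the contact form, for all closed $K$-paracontact manifolds with Anosov Reeb flow and non-zero total Webster curvature. This classifies the closed paraSasakian Einstein manifolds with Anosov Reeb flow.
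\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Paracontact metric structures \cite{KW}, \cite{Z} are related to para-K\"ahler geometry as contact metric structures are related to K\"ahler geometry. The basic classes are the $K$-paracontact structures, whose Reeb vector field is Killing, and the paraSasakian ones, which are also normal. Local and homogeneous examples abound (see for instance \cite{AMT}), but few closed ones are known.

The classical source of closed examples is the unit tangent sphere bundle. Tashiro \cite{T} proved that the standard contact metric structure of $T_1M$ is $K$-contact exactly when $M$ has constant curvature $1$. Abbassi and Calvaruso \cite{AC} treated $g$-natural contact metrics. Calvaruso and Mart\'in-Molina \cite{CM} introduced $g$-natural paracontact metrics and showed that, when the fibres are non-degenerate, the $K$-paracontact ones are paraSasakian and occur only over spaces of constant negative curvature.

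These results concern families of metrics with finitely many parameters, and such families do miss examples. Gonz\'alez-D\'avila \cite{GD} described invariant Sasakian structures over all compact rank-one symmetric spaces. Invariant para-K\"ahler structures on the spaces of geodesics of their non-compact duals are also known \cite{Kan}, \cite{AGK}. It is therefore natural to ask which unit tangent sphere bundles carry \emph{some} $K$-paracontact metric, and to what extent they exhaust the closed examples.

In this paper we will prove the following two results.
\begin{itemize}
\item \emph{For a closed Riemannian manifold $M$, the standard contact form of $T_1M$ admits a $K$-paracontact metric if and only if $M$ is locally symmetric of negative curvature.} There are then exactly two such structures if the curvature is constant, and four otherwise (Theorem~\ref{th-T1M}).
\item \emph{Every closed $K$-paracontact manifold with Anosov Reeb flow and non-zero total Webster curvature is one of these examples}, up to finite coverings and the addition of a closed form to the contact form (Theorem~\ref{th-closed}). Here nothing is assumed about the topology of the manifold. The curvature condition holds for every paraSasakian Einstein metric.
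\end{itemize}

The closest earlier result is the classification of contact Anosov flows \emph{with smooth stable and unstable bundles}. It is due to Benoist, Foulon and Labourie \cite{BFL}, after work of Ghys \cite{Gh}, Kanai \cite{Kan}, and Feres and Katok \cite{FK}. We will use it, but it does not apply directly. The eigendistributions of a $K$-paracontact structure are smooth and invariant, yet they need not be the stable and unstable bundles: each may contain both contracting and expanding directions, as happens over complex hyperbolic manifolds.

Our main task is thus to prove that the Anosov splitting is smooth. The central step (Theorem~\ref{th-semisimple}) shows that, for a semisimple local model, a failure of smoothness would make the volume form of an unstable leaf exact in Lie algebra cohomology. The leaf would then carry a bounded vector field of divergence one, which is impossible. This argument combines the cohomological obstructions to compact forms of homogeneous spaces \cite{BL}, \cite{Mor}, averaging over leaves in the manner of Plante \cite{Pl}, and a theorem of Kostant \cite{Ko}.

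The paper has the following structure. Section~\ref{sec-prelim} collects definitions and known results. In Section~\ref{sec-hom} we will show that closed $K$-paracontact manifolds with Anosov Reeb flow are locally homogeneous, and Section~\ref{sec-ss} treats semisimple local models. Unit tangent sphere bundles are the subject of Section~\ref{sec-T1M}. Section~\ref{sec-final} deals with the Webster curvature and Einstein metrics.

\section{Preliminaries}\label{sec-prelim}

Manifolds are connected, and all structures are $C^\infty$ unless otherwise stated.

\subsection{$K$-paracontact structures}

Let $\eta$ be a contact form on a manifold $N$ of dimension $2n+1\geq 3$, with Reeb vector field $\xi$ and Reeb flow $f_t$. We put $\D=\ker\eta$ and $\omega=d\eta$, with the convention $\omega(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$.

A \emph{paracontact metric structure} $(\varphi,\xi,\eta,g)$ consists of a $(1,1)$-tensor $\varphi$ and a pseudo-Riemannian metric $g$ with
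\[
\varphi^2=I-\eta\otimes\xi,\qquad \eta=g(\cdot,\xi),\qquad 2g(X,\varphi Y)=\omega(X,Y).
\]
The eigendistributions $\D^\pm$ of $\varphi$ for the eigenvalues $\pm1$ are complementary Lagrangian subbundles of $(\D,\omega)$. Conversely, each such splitting determines a paracontact metric structure. The structure is \emph{$K$-paracontact} if $\xi$ is Killing, or equivalently if $f_t$ preserves $\D^+$ and $\D^-$. It is \emph{paraSasakian} if, in addition, $\D^+$ and $\D^-$ are integrable. See \cite{Z}, \cite{Cap}.

Let $\beta$ be a closed $1$-form with $1+\beta(\xi)>0$. Then $\eta+\beta$ is a contact form with Reeb field $\xi/(1+\beta(\xi))$. Projecting $\D^\pm$ along $\xi$ to $\ker(\eta+\beta)$ turns a $K$-paracontact structure into another one. We call it the \emph{$\beta$-deformation} of the given structure.

\subsection{Anosov Reeb flows}

Let $N$ be closed and fix an auxiliary Riemannian metric. The Reeb flow is \emph{Anosov} if there is a continuous invariant splitting $\D=E^s\oplus E^u$ such that $df_t|_{E^s}$ and $df_{-t}|_{E^u}$ have norm at most $Ce^{-\lambda t}$ for $t\geq0$, where $C,\lambda>0$.

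The bundles $E^s$ and $E^u$ are Lagrangian. They are tangent to the strong stable and unstable leaves $W^s(y)$ and $W^u(y)$, which are smooth, complete and depend continuously on $y$. The weak leaves are their saturations by the flow. Since the flow preserves a volume, periodic points are dense and every weak unstable leaf is dense. We refer to \cite{KH} for the general theory.

\begin{Pro}[\cite{BFL}]\label{BFL}
If $E^s$ and $E^u$ are smooth, there is a closed $1$-form $\beta$ with $1+\beta(\xi)>0$ and the following property. The flow of $\xi/(1+\beta(\xi))$ and the geodesic flow of some closed locally symmetric space of negative curvature have smoothly conjugate finite coverings.
\end{Pro}

A smooth conjugacy between Anosov Reeb flows preserves the contact forms, because it preserves $\xi$ and $E^s\oplus E^u$.

\subsection{The unit tangent sphere bundle}

Let $(M,\langle,\rangle)$ be a Riemannian manifold of dimension $n+1$. We denote horizontal and vertical lifts to $u\in T_1M$ by $X^h$ and $Y^v$, and the Jacobi operator by $R_u=R(\cdot,u)u$. The \emph{standard contact form} is given by $\eta(X^h+Y^v)=\langle X,u\rangle$, and its Reeb flow is the geodesic flow. The orbits of $df_t$ in $\D$ are the curves $J^h+(J')^v$, where $J$ is a perpendicular Jacobi field.

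\begin{Pro}\label{known}
Let $M$ be closed.
\begin{itemize}
\item[(a)] \emph{(\cite{Ma}; see also \cite[Chapter 2]{Pa})} A continuous invariant Lagrangian subbundle of $\D$ meets the vertical bundle trivially. If one exists, $M$ has no conjugate points.
\item[(b)] \emph{(\cite{E})} If $M$ has no conjugate points and no non-zero perpendicular Jacobi field is bounded on $\R$, then the geodesic flow is Anosov.
\item[(c)] \emph{(\cite{BCG})} If $\dim M\geq3$ and the geodesic flow is smoothly conjugate to that of a closed locally symmetric space $M_0$ of negative curvature, then $M$ is isometric to $M_0$.
\item[(d)] \emph{(\cite{Ka})} If $M$ is a surface with $\chi(M)<0$, the topological entropy of its geodesic flow satisfies $h_{\rm top}^2\,{\rm area}(M)\geq2\pi|\chi(M)|$, with equality only for constant curvature.
\end{itemize}
\end{Pro}

\section{Local homogeneity}\label{sec-hom}

In this section and the next, $(N,\varphi,\xi,\eta,g)$ is a closed $K$-paracontact manifold with Anosov Reeb flow. We write $N=\Gamma\backslash\w N$, with $\w N$ simply connected. Let $\f g$ be the Lie algebra of the vector fields on $\w N$ that preserve the lifted structure. It is finite-dimensional and contains $\xi$ in its centre. The group $\Gamma$ acts on it by automorphisms.

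Gromov's theorem \cite{Gr} gives local homogeneity on a dense open set. We need it everywhere, so we argue directly. The use of isotropy at periodic points follows \cite{BFL}.

\begin{Lem}\label{flat}
A smooth flow-invariant tensor field $\tau$ on $N$ that vanishes to infinite order at one point vanishes identically.
\end{Lem}

\begin{proof}
The set $Z$ where $\tau$ vanishes to infinite order is closed and invariant. Let $x\in Z$ and $y\in W^s(x)$, and let $\nabla$ be the Levi-Civita connection of $g$. Each $\nabla^k\tau$ is invariant. By Taylor's formula at $f_tx$ there is a constant $c_k$ such that, for all $l$ and all $t\geq0$,
\[
|\nabla^k\tau(y)|\leq Ce^{c_kt}|\nabla^k\tau(f_ty)|\leq C_{k,l}\,e^{c_kt}e^{-l\lambda t}.
\]
Taking $l$ large gives $y\in Z$. Likewise $W^u(x)\subset Z$. By the local product structure, $Z$ is open.
\end{proof}

We recall the Killing generators of Nomizu \cite{No}. For $(v,A)\in\mathcal E=TN\oplus\f{so}(TN)$ and a tensor field $\tau$, put $L_{(v,A)}\tau=\nabla_v\tau-A\cdot\tau$. The parallel sections of the connection
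\[
\widehat\nabla_Y(v,A)=(\nabla_Yv-AY,\ \nabla_YA-R(Y,v))
\]
are the pairs $(X,\nabla X)$ with $X$ Killing. We call $(v,A)$ a \emph{generator} if $L_{(v,A)}$ annihilates $R$, $\varphi$, $\xi$ and all their covariant derivatives. The components of these equations span a module $\mathcal I$ of local sections of $\mathcal E^*$. The Ricci and Bianchi identities show that $\mathcal I$ is stable under $\widehat\nabla$ and that the curvature of $\widehat\nabla$ annihilates the generators.

\begin{Lem}\label{generators}
Every generator at a point of $\w N$ is the value of $(X,\nabla X)$ for a unique $X\in\f g$.
\end{Lem}

\begin{proof}
Let $r$ be the largest pointwise rank of $\mathcal I$. In a local frame of $\mathcal E$, the $r\times r$ minors formed from elements of $\mathcal I$ generate an ideal that is stable under differentiation. If the rank were less than $r$ at some point, all these minors would therefore vanish there to infinite order.

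On the other hand, the equations up to a sufficiently high order define an invariant bundle map whose $r$-th exterior power is not identically zero. This contradicts Lemma~\ref{flat}. So the rank is constant, and the generators form a parallel subbundle on which $\widehat\nabla$ is flat. The claim follows because $\w N$ is simply connected.
\end{proof}

Call $x\in\w N$ \emph{periodic} if $f_Tx=\gamma x$ for some $T>0$ and $\gamma\in\Gamma$. Then $F=\gamma^{-1}f_T$ is an automorphism of $\w N$ fixing $x$. Its differential belongs to the real algebraic group that fixes $g$, $R$, $\varphi$, $\xi$ and all their covariant derivatives at $x$. The logarithm $A$ of the hyperbolic Jordan component of $dF_x$ therefore belongs to the Lie algebra of this group. By Lemma~\ref{generators}, there is $z\in\f g$ with $z_x=0$ and $(\nabla z)_x=A$.

The embedding $\f g\subset\mathcal E_x$ shows that $\ad z$ is diagonalisable over $\R$, and that $e^{-\ad z}$ is the hyperbolic component of $F_*$ on $\f g$. We write
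\begin{equation}\label{grading}
\f g=\f g_-\oplus\f g_0\oplus\f g_+
\end{equation}
according to the sign of the eigenvalues of $-\ad z$. Evaluation at $x$ maps these summands into $E^s$, $\R\xi$ and $E^u$, respectively.

Define the \emph{moment map} $\mu:\w N\to\f g^*$ by $\mu(y)(X)=\eta(X_y)$. It is $\Gamma$-equivariant and constant along Reeb orbits. For $X,Y\in\f g$ we have
\begin{equation}\label{moment}
X(\eta(Y))=\eta([X,Y])=\omega(X,Y).
\end{equation}
In particular, $\mu$ maps integral curves of $\f g$ into orbits of the adjoint group $G={\rm Int}(\f g)$.

\begin{Pro}\label{hom}
The algebra $\f g$ spans the tangent space of $\w N$ at every point. The image of $\mu$ lies in one coadjoint orbit $O$, which is closed and has dimension $2n$. The differential $d\mu$ maps each $\D_y$ isomorphically onto $T_{\mu(y)}O$.
\end{Pro}

\begin{proof}
Choose a periodic point $x$ in the open set where $\f g$ spans a subspace of maximal dimension. Near $x$, the orbits of $\f g$ form a foliation. A first integral $p$ of it satisfies $z(p)=\xi(p)=0$. Hence $dp_x$ vanishes on $\xi$ and on the image of $A$, which is $\D_x$. So the foliation has codimension zero.

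Put $\nu=\mu(x)$ and $O=G\nu$. By \eqref{moment}, $O$ has dimension $2n$ and $\f g_0$ annihilates $\nu$.

Let $\f r$ be the radical of $\f g$. By \cite{Mos}, there is a Levi subalgebra $\f s$ stable under $\ad z$. On $\f s$, the derivation $\ad z$ is induced by an element of $\f a$, for a suitable Iwasawa decomposition $\f s=\f k\oplus\f a\oplus\f n$. Thus the centraliser of $\f a$ in $\f s$ annihilates $\nu$.

Let $S$, $K$ and $Q$ be the connected subgroups of $G$ corresponding to $\f s$, $\f k$ and $[\f g,\f r]$. Then $K$ is compact, and $Q$ is normal and unipotent. Since $\f r=[\f g,\f r]+(\f r\cap\f g_0)$, we obtain
\begin{equation}\label{orbit}
O=SQ\,\nu=K\exp(\ad\f n)\,Q\,\nu .
\end{equation}
Orbits of connected unipotent linear groups are closed \cite[Section 3.1]{CG}. Hence $O$ is closed, and so is $S\nu$.

Consider the open set where $\f g$ spans the tangent space, and its component containing $x$. The map $\mu$ sends this component, and hence its closure, into $O$. At a point $y$ of the closure, the form $\omega(X_y,Y_y)=\mu(y)([X,Y])$ on $\f g$ therefore has rank $2n$. Since $\xi\in\f g$, the algebra spans $T_y\w N$. So the component is all of $\w N$. The last assertion follows from \eqref{moment}.
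\end{proof}

\begin{Rk}\label{ideal}
An ideal of $\f g$ that annihilates one point of $O$ annihilates all of them. Its elements then have the form $p\xi$, and $0=L_{p\xi}\eta=dp$. So such an ideal is contained in $\R\xi$.
\end{Rk}

\section{Semisimple local models}\label{sec-ss}

We are now ready to prove the main technical result.

\begin{Th}\label{th-semisimple}
If the radical of $\f g$ is $\R\xi$, then $E^s$ and $E^u$ are smooth.
\end{Th}

\begin{proof}
We have $\f g=\f s\oplus\R\xi$, where $\f s=[\f g,\f g]$ is semisimple and $\Gamma$-invariant. By means of the Killing form, we regard $\mu$ as a map to $\f s$ and $O$ as an adjoint orbit.

Fix a periodic point $x$, with $F$ and $z$ as above. Put $e=\mu(x)$ and $\f s_0=\f s\cap\f g_0$, and let $\f l$ be the centraliser of $e$ in $\f s$. Choose a Cartan subalgebra $\f c$ of $\f s$ containing the $\f s$-component of $z$. Then $\f c\subset\f s_0\subset\f l$, and so $e\in\f c$. Roots will be those of $\f s_{\mathbb C}$ with respect to $\f c_{\mathbb C}$. Set
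\[
E=d\mu(E^u_x)=[e,\f s]\cap\f g_+ .
\]
We will prove that
\begin{equation}\label{goal}
[\f l,E]\subset E .
\end{equation}

\smallskip
\emph{Step 1: the unstable leaf.} Let $W=W^u(x)\subset\w N$ and $\Sigma=\exp(\ad\f g_+)e$. Then $\Sigma$ is a closed $n$-dimensional submanifold of $O$. It is invariant under $F_*$ and contained in $e+\f g_+$. Hence it is the unstable manifold of the hyperbolic fixed point $e$ of $F_*|_O$. Since $\mu\circ F=F_*\circ\mu$, the map $\mu$ restricts to a local diffeomorphism $W\to\Sigma$.

Let $\f p$ consist of the elements of $\f s$ whose vector fields on $O$ are tangent to $\Sigma$. This subalgebra is $F_*$-invariant and contains $\f s_0\oplus\f g_+$, so it is parabolic. Write $\f p=\f l'\oplus\f u$, where $\f u$ is the nilpotent radical and $\f l'$ is the Levi factor containing $\f c$.

Since $[\f p,e]=E$, the roots of $\f p$ that do not vanish on $e$ are exactly the roots of $E$. No two of these are opposite. Therefore
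\[
\f l'\subset\f l,\qquad \f u=E\oplus(\f u\cap\f l).
\]
The group $U=\exp(\ad\f u)$ is transitive on $\Sigma$. Being unipotent, it preserves a volume form on $\Sigma$. Let ${\rm vol}$ be the pull-back of this form to $W$. Let $\Omega\in\Lambda^n\f u^*$ be its pull-back to $U$, a closed left-invariant form. As $F_*$ normalises $U$, the map $F$ multiplies ${\rm vol}$ by a constant.

\smallskip
\emph{Step 2: no bounded smooth vector field $Y$ on $W$ satisfies $L_Y{\rm vol}={\rm vol}$.} Here we use the auxiliary Riemannian metric, lifted from $N$. Suppose that $Y$ is such a field, with $|Y|\leq c$. Then $Y$ is complete.

Let $\mathcal B$ be a small closed ball in $W$. The time-one map of $Y$ sends $F^j\mathcal B$ into its $c$-neighbourhood, and more than doubles its volume. But $F^{-j}$ maps that neighbourhood into the $cCe^{-\lambda jT}$-neighbourhood of $\mathcal B$, and it preserves ratios of volumes. The ratio of the volume of the neighbourhood to that of $F^j\mathcal B$ therefore tends to $1$. This is a contradiction.

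\smallskip
\emph{Step 3: the class of $\Omega$ in $H^n(\f u,\R)$ is not zero.} Choose $k$ in the centre of $\f l'$ such that $\ad k$ has positive eigenvalues on $\f u$. The stabiliser of the pair $(e,k)$ in $\mathcal A=\Aut(\f s)$ is a reductive real algebraic group. It acts completely reducibly on the complex $\Lambda\f u^*$ and preserves the line $\R\Omega$.

Suppose that $\Omega$ is exact. Then we can choose $\Psi\in\Lambda^{n-1}\f u^*$, with $d\Psi=\Omega$, which transforms under this stabiliser by the same character as $\Omega$. We will construct a vector field forbidden by Step~2.

Let $\mathcal F$ be the set of pairs $(y,H)$, where $y\in\w N$ and $H$ is an affine subspace of $\f s$, such that
\[
(\mu(y),H)\in\mathcal A\cdot(e,\,k+\f u).
\]
It is a smooth fibre bundle over $\w N$. Its fibre is the orbit of $k+\f u$ under the stabiliser $\mathcal A_e$. This orbit is compact, because $\mathcal A_e$ has finitely many components and the parabolic subalgebra $\f p\cap\f l$ of $\f l$ stabilises $k+\f u$. Thus $\Gamma\backslash\mathcal F$ is compact.

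The group $U$ acts simply transitively on $k+\f u$, and $\exp(\ad(\f u\cap\f l))$ acts simply transitively on $k+(\f u\cap\f l)$. Consequently
\begin{equation}\label{pairs}
U\cdot(e,k)=\{(e',k')\in\Sigma\times(k+\f u)\ :\ [e',k']=0\}\cong U .
\end{equation}

Choose a smooth $\Gamma$-equivariant family of Euclidean norms $|\cdot|_y$ on $\f s$. For $(y,H)\in\mathcal F$, the elements of $H$ that commute with $\mu(y)$ form a non-empty affine subspace of constant dimension. Let $\tau(y,H)$ be its shortest element. The map $\tau$ is smooth and $\Gamma$-equivariant. By \eqref{pairs}, there is $a\in\mathcal A$ with
\[
(\mu(y),\tau(y,H))=a(e,k),\qquad H=a(k+\f u).
\]

Let $E_{y,H}\subset\D_y$ be the subspace that $d\mu$ maps onto $aE$. Move $y$ in a direction $v\in E_{y,H}$, keeping $H$ fixed and $\mu(y)\in a\Sigma$. By \eqref{pairs}, the derivative of $(\mu,\tau)$ equals $a([X,e],[X,k])$ for a unique $X\in\f u$. This defines a linear map $\iota:E_{y,H}\to\f u$, $v\mapsto X$, with $\iota^*\Omega\neq0$. Define $Y(y,H)\in E_{y,H}$ by
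\[
Y(y,H)\,\lrcorner\ \iota^*\Omega=\iota^*\Psi .
\]
By the choice of $\Psi$, this vector does not depend on $a$. So $Y$ is smooth and $\Gamma$-equivariant on $\mathcal F$, and hence bounded.

Now take $H=k+\f u$ and $y\in W$. By \eqref{pairs}, we may take $a=\sigma(y)$ for a smooth map $\sigma:W\to U$. Then $\iota$ is the pull-back of the Maurer--Cartan form, and $\sigma^*\Omega={\rm vol}$. Thus $Y$ restricts to a bounded vector field on $W$ with
\[
L_Y{\rm vol}=d(\sigma^*\Psi)=\sigma^*\Omega={\rm vol}.
\]
This contradicts Step~2.

\smallskip
\emph{Step 4: proof of \eqref{goal}.} Choose a positive system contained in the roots of $\f p$. It is the disjoint union of the roots of $E$ and a positive system for $\f l$. Accordingly, the half-sum of the positive roots splits as $\delta=\delta_E+\delta_{\f l}$.

By Kostant's theorem \cite{Ko}, every highest weight of the $\f l'_{\mathbb C}$-module $H^*(\f u,\mathbb C)$ has the form $w\delta-\delta$, with $w$ in the Weyl group. By Step~3, the class of $\Omega$ spans a one-dimensional submodule, of weight $-2\delta_E$. Hence $|\delta_{\f l}-\delta_E|=|\delta_{\f l}+\delta_E|$, that is,
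\begin{equation}\label{orth}
(\delta_E,\delta_{\f l})=0 .
\end{equation}

If $\alpha$ is a simple root of $\f l$, then
\[
(\delta_E,\alpha^\vee)=(\delta,\alpha^\vee)-1\geq0,
\]
with equality exactly when $\alpha$ is a simple root of $\f s$. Since $\delta_{\f l}$ is a combination of these roots $\alpha$ with strictly positive coefficients, \eqref{orth} forces equality for all of them. So $\f l_{\mathbb C}$ is a standard Levi subalgebra, and $E_{\mathbb C}$ is the nilpotent radical of the corresponding parabolic subalgebra. This proves \eqref{goal}.

\smallskip
\emph{Step 5: conclusion.} The complex root spaces are one-dimensional, so $T_eO$ has only finitely many $\f l$-invariant subspaces. Locally on $O$, they extend to finitely many smooth invariant distributions, which are distinct at every point.

By \eqref{goal}, $d\mu(E^u)$ agrees with one of these distributions at each periodic point. Periodic points are dense and $E^u$ is continuous. Hence $d\mu(E^u)$ agrees locally with a single one of them, and $E^u$ is smooth. Reversing time gives the same conclusion for $E^s$.
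\end{proof}

\section{$K$-paracontact structures on $T_1M$}\label{sec-T1M}

In this section $M$ is a closed Riemannian manifold of dimension $n+1\geq2$, and $N=T_1M$ carries its standard contact form. We use the Sasaki metric as auxiliary metric.

We start with the examples. If $M$ is locally symmetric of negative curvature, then $-R_u$ has on $u^\perp$ either one constant eigenvalue $\kappa^2$, or two constant eigenvalues $\kappa^2$ and $4\kappa^2$. The first case is that of constant curvature. Choose a square root of each eigenvalue, and let $P_u$ be the resulting square root of $-R_u$. Since $P$ is parallel along geodesics, the Lagrangian bundles
\begin{equation}\label{examples}
\D^\pm=\{X^h\pm(P_uX)^v\ :\ X\perp u\}
\end{equation}
are invariant. They define a $K$-paracontact structure. For $X,Y\perp u$, its metric is given by
\[
g(X^h,Y^h)=-\tfrac12\langle P_uX,Y\rangle,\qquad g(X^h,Y^v)=0,\qquad
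g(X^v,Y^v)=\tfrac12\langle P_u^{-1}X,Y\rangle .
\]

\begin{Pro}\label{list}
If $M$ is locally symmetric of negative curvature, every $K$-paracontact structure with contact form $\eta$ is given by \eqref{examples}. It is paraSasakian if and only if $P_u$ is definite.
\end{Pro}

\begin{proof}
After passing to a finite covering, write $T_1M=\Gamma\backslash G_0/K_0$. Here $G_0$ is the identity component of the isometry group of $\w M$, and $K_0$ is the stabiliser of a unit vector. The geodesic flow is right translation by a one-parameter group $a_t$.

On $\Gamma\backslash G_0$, the bundle $\D$ becomes trivial. Its fibre is the sum of the restricted root spaces for $\pm\alpha$ and, in the second case, $\pm2\alpha$. Each of these spaces is irreducible under $K_0$.

An invariant subbundle of $\D$ gives an $a_t$-equivariant continuous map from $\Gamma\backslash G_0$ to a Grassmannian. A real diagonalisable flow on a Grassmannian has no recurrent points other than its fixed points. By Poincar\'e recurrence, the map therefore takes values in the fixed points. By the ergodicity of $a_t$ \cite{Moo}, it is constant.

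Thus $\D^+$ and $\D^-$ are sums of restricted root spaces. Being Lagrangian and complementary, they contain one space from each opposite pair, which is \eqref{examples}.

If $P_u$ is definite, they are the bundles $E^u$ and $E^s$, which are integrable. Otherwise one of them contains the root space of $\alpha$ but not that of $2\alpha$. It is then not integrable, since brackets of the former space span the latter.
\end{proof}

From now on $M$ is arbitrary, and we assume that $\eta$ admits a $K$-paracontact structure.

\begin{Lem}\label{anosov}
The manifold $M$ has no conjugate points, and its geodesic flow is Anosov.
\end{Lem}

\begin{proof}
By Proposition~\ref{known}(a), there are no conjugate points, and $\D^+=\{X^h+(Z_uX)^v\}$ for a bounded field of symmetric operators $Z_u$ on $u^\perp$. Invariance means that $Z'+Z^2+R_u=0$ along geodesics.

Let $J$ be a bounded perpendicular Jacobi field. Then $J''$ and $J'$ are also bounded. The field $V=J'-ZJ$ satisfies
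\[
V'=-ZV,\qquad \langle V,J\rangle'=|V|^2 .
\]
So $|V|^2$ is integrable, and $V$ tends to zero along sequences of times tending to $+\infty$ and to $-\infty$. The monotone function $\langle V,J\rangle$ therefore vanishes identically, and so does $V$.

Thus $J^h+(J')^v$ lies in $\D^+$. In the same way it lies in $\D^-$. Hence $J=0$, and Proposition~\ref{known}(b) applies.
\end{proof}

In the next two lemmas we suppose that $n\geq2$, so that $\w N=T_1\w M$. The geodesics of $\w M\cong\R^{n+1}$ are minimising, so the lifted flow is free and proper. Its orbit space $\mathcal G$ is a manifold homotopy equivalent to $S^n$. By Proposition~\ref{hom}, $\mu$ induces a local diffeomorphism $\mathcal G\to O$.

\begin{Lem}\label{proper}
The map $\mathcal G\to O$ is proper, and hence a finite covering.
\end{Lem}

\begin{proof}
Choose a continuous $\Gamma$-equivariant family of norms $|\cdot|_v$ on $\f g^*$, for $v\in\w N$. Let
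\[
V_v={\rm span}\{\mu(v')-\mu(v)\ :\ v'\in W^u(v)\}.
\]
This space depends only on the weak unstable leaf of $v$. Its dimension is $\Gamma$-invariant and lower semicontinuous. The set where the dimension is minimal is therefore closed and contains a dense leaf of $N$. So the dimension is constant.

Locally, then, $V_v$ has a continuous basis of the form $\mu(v_i)-\mu(v)$, with $v_i\in W^u(v)$ at bounded leaf distance from $v$. These vectors equal $\mu(f_{-t}v_i)-\mu(f_{-t}v)$, and the points $f_{-t}v_i$ and $f_{-t}v$ approach each other exponentially. By compactness of $N$,
\begin{equation}\label{decay}
|\zeta|_{f_{-t}v}\leq C'e^{-\lambda t}|\zeta|_v\qquad(\zeta\in V_v,\ t\geq0).
\end{equation}
Moreover, $d\mu$ is injective on $E^u$. So there are $\varepsilon,c>0$ such that $|\mu(v')-\mu(v)|_v\geq c$ whenever $v'\in W^u(v)$ is at leaf distance $\varepsilon$ from $v$.

Fix $q\in\w M$. By Proposition~\ref{known}(a), the weak unstable leaves are uniformly transverse to the fibres. Being complete, they project onto $\w M$. So each geodesic $\ell\in\mathcal G$ has a unit tangent vector $v'\in W^u(v)$, for some $v$ in the fibre over $q$.

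If $d(q,\ell)>\varepsilon$, choose $t>0$ such that $f_{-t}v$ and $f_{-t}v'$ are at leaf distance $\varepsilon$. Then $d(q,\ell)\leq t+\varepsilon$, and \eqref{decay} gives
\[
c\leq C'e^{-\lambda t}|\mu(\ell)-\mu(v)|_v .
\]
As $v$ ranges over a compact set, a bound on $\mu(\ell)$ yields a bound on $d(q,\ell)$.
\end{proof}

\begin{Lem}\label{radical}
The radical of $\f g$ is $\R\xi$.
\end{Lem}

\begin{proof}
We use the notation from the proof of Proposition~\ref{hom}. Let $\vartheta$ be the Cartan involution of $\f s$ fixing $\f k$, and let $B$ be the Killing form.

We begin with an observation. If a vector in a finite-dimensional $\f s$-module is annihilated by the centraliser of $\f a$, then its stabiliser is $\vartheta$-invariant. Indeed, the stabiliser is graded by the restricted roots. A restricted root vector $X$ generates, together with $\vartheta X$, a copy of $\f{sl}(2,\R)$. A vector of weight zero annihilated by $X$ is then annihilated by $\vartheta X$.

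Apply this to $\nu$. Since $\vartheta$ exchanges opposite restricted root spaces, we get
\[
\dim K\nu=\tfrac12\dim S\nu .
\]

By \eqref{orbit}, the group $S\ltimes Q$ is transitive on $O$, and $K$ is a maximal compact subgroup of it. By Lemma~\ref{proper}, $\pi_1(O)$ is finite. So the stabiliser of $\nu$ has finitely many components, and it has a maximal compact subgroup $K'$ containing $K_\nu$.

A Lie group with finitely many components retracts onto its maximal compact subgroups. Hence $O$ is homotopy equivalent to a closed manifold of dimension $\dim K-\dim K'$. A finite covering of this manifold is homotopy equivalent to $S^n$. Therefore
\[
n=\dim K-\dim K'\leq\dim K\nu=\tfrac12\dim S\nu .
\]
So $S\nu$ is open in $O$. It is also closed, and thus $O=S\nu$.

Suppose that $\f r\neq\R\xi$. Then there is an ideal $\f b$ of $\f g$ with $[\f b,\f b]\subset\R\xi\subsetneq\f b$. Let $O'\subset\f b^*$ be the image of $O$ under restriction. It is a single $S$-orbit.

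The group $\exp(\ad\f b)$ acts on $O'$ by the translations $\nu([X,\cdot])|_{\f b}$, with $X\in\f b$. These form an $S$-submodule of $\f b^*$. An equivariant projection onto this submodule maps $O'$ onto all of it. Since the origin is fixed by $S$, the submodule is zero. Thus $\nu([\f b,\f b])=0$.

We denote images in the symplectic space $T_\nu O=\f g/\f g_\nu$ by a bar. Let $\f q$ be the stabiliser of $\nu|_{\f b}$ in $\f s$. Since $\bar{\f s}=T_\nu O$, the space $\bar{\f q}$ is the symplectic orthogonal of $\bar{\f b}$. Hence $\bar{\f b}\subset\bar{\f q}$.

By the observation above, $\f q$ is $\vartheta$-invariant. So $\f s=\f q\oplus\f m$, where $\f m$ is the $B$-orthogonal complement of $\f q$. Write $\nu|_{\f s}=B(e,\cdot)$. Then $\nu([e,\f s])=0$, so $\bar e=0$ and $e\in\f q$. It follows that
\[
\nu([\f q,\f m])=B([e,\f q],\f m)=0 .
\]
Consequently $\bar{\f b}$ is orthogonal to both $\bar{\f q}$ and $\bar{\f m}$, and so $\bar{\f b}=0$. This contradicts Remark~\ref{ideal}.
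\end{proof}

We can now give the classification.

\begin{Th}\label{th-T1M}
Let $M$ be a closed Riemannian manifold of dimension at least $2$, and let $\eta$ be the standard contact form on $T_1M$. The following properties are equivalent:
\begin{itemize}
\item[(i)] $\eta$ admits a paraSasakian structure;
\item[(ii)] $\eta$ admits a $K$-paracontact structure;
\item[(iii)] $M$ is locally symmetric and has negative sectional curvature.
\end{itemize}
If $M$ has constant negative curvature, there are exactly two $K$-paracontact structures, and both are paraSasakian. In the remaining cases of \emph{(iii)} there are exactly four, of which two are paraSasakian. All of them are given by \eqref{examples}.
\end{Th}

\begin{proof}
In view of Proposition~\ref{list}, it remains to prove that (ii) implies (iii). We may assume that $M$ is oriented. The geodesic flow is Anosov by Lemma~\ref{anosov}.

If $n\geq2$, the Anosov splitting is smooth by Lemma~\ref{radical} and Theorem~\ref{th-semisimple}. If $n=1$, the invariant lines $\D^\pm$ are the lines $E^u$ and $E^s$ at periodic points, and hence everywhere. So the splitting is smooth in this case too. Let $\beta$ be the closed form given by Proposition~\ref{BFL}.

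We claim that $\beta$ is exact. For a closed orbit $c$, let $T(c)$ be its period and let $j(c)$ be the logarithm of the unstable Jacobian of its return map. Time changes do not affect $j$. For a locally symmetric geodesic flow, $j$ is a fixed positive multiple $m$ of the period. Thus
\[
j(c)=m\Big(T(c)+\int_c\beta\Big).
\]

The class of $\beta$ is pulled back from $M$. For $n=1$ this uses $\chi(M)\neq0$, which holds for surfaces with Anosov geodesic flow. Reversing a closed geodesic therefore changes the sign of $\int_c\beta$, while it preserves $j$ and $T$. So these integrals vanish. Every non-trivial free homotopy class of $M$ contains a closed geodesic, and hence $\beta=dp$ for some function $p$.

If $f'_t$ is the flow of $\xi/(1+\beta(\xi))$, the diffeomorphism $y\mapsto f'_{-p(y)}(y)$ conjugates $f_t$ to $f'_t$. Hence the geodesic flows of $M$ and of a locally symmetric space $M_0$ of negative curvature have a common finite covering $N'$.

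For $n\geq2$, finite coverings of unit tangent sphere bundles come from coverings of the base. Proposition~\ref{known}(c) then gives (iii).

For $n=1$, we may take $M_0$ oriented too. Then $N'$ covers $T_1M'$ and $T_1M_0'$ fibrewise, with degrees $d$ and $d_0$, for suitable finite coverings $M'$ of $M$ and $M_0'$ of $M_0$. The group $H_1(N',\mathbb Z)$ determines the genus of the base and the absolute value of the Euler number. Hence $\chi(M')=\chi(M_0')$ and $d=d_0$. The conjugacy preserves the contact volume and the topological entropy. So $M'$ and $M_0'$ have equal areas and equal entropies, and Proposition~\ref{known}(d) gives (iii).
\end{proof}

Constant positive multiples of $\eta$ reduce to $\eta$ by a $\D$-homothetic deformation. When $P_u=\pm\kappa I$, the metric defined by \eqref{examples} is $g$-natural, with $a=\pm1/(2\kappa)$, $b=0$, $a+c=\mp\kappa/2$ and $a+c+d=1$ in the notation of \cite{CM}. This gives the following.

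\begin{Cor}
Over a closed manifold of constant curvature, every $K$-paracontact structure on $T_1M$ whose contact form is a constant positive multiple of the standard one is one of the $g$-natural paraSasakian structures of \cite{CM}.
\end{Cor}

\section{Webster curvature and Einstein metrics}\label{sec-final}

We now return to an arbitrary closed $K$-paracontact manifold $N$. The bundles $\D^\pm$ carry a canonical connection $\nabla^c$ (see \cite{Kan}, \cite{Cap}). It is determined by $\nabla^c\omega=0$ and
\[
\nabla^c_YX=[Y,X]^\pm\qquad\text{for } X\in\D^\pm,\ Y\in\D^\mp\oplus\R\xi,
\]
where the superscript denotes the projection to $\D^\pm$.

Let $\theta$ be the connection form of the trivial line bundle $|\Lambda^n\D^+|$ in some trivialisation, and let $\rho=d\theta$ be its curvature. The connection is flow-invariant and $\nabla^c_\xi=L_\xi$, so $\rho(\xi,\cdot)=0$. Hence there are functions $w_0=1,w_1,\dots,w_n$ such that
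\[
\rho^j\wedge\omega^{n-j}=w_j\,\omega^n .
\]
We call $w_1$ the (normalised) \emph{Webster curvature}, and $\int_Nw_1\,\eta\wedge\omega^n$ the \emph{total Webster curvature}.

If $N$ is paraSasakian, its local quotients by the flow are para-K\"ahler, and $\rho$ is their Ricci form up to sign. By O'Neill's formulas, their Ricci tensor is the restriction of $\Ric-2g$ to $\D$, and $\Ric(\xi,\cdot)=-2n\eta$. Thus $w_1$ is a non-zero constant multiple of ${\rm scal}-2n$. A paraSasakian Einstein metric has ${\rm scal}=-2n(2n+1)$, so its Webster curvature is a non-zero constant.

\begin{Th}\label{th-closed}
Let $N$ be a closed $K$-paracontact manifold with Anosov Reeb flow and non-zero total Webster curvature. Then there are a closed $1$-form $\beta$ on $N$ and a closed locally symmetric space $M$ of negative curvature with the following property. The $\beta$-deformation of $N$ and the bundle $T_1M$, equipped with one of the structures \eqref{examples}, have isomorphic finite coverings.
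\end{Th}

\begin{proof}
We first integrate by parts, as in \cite{BL}. For $1\leq j\leq n$, Stokes' theorem applied to $\eta\wedge\theta\wedge\rho^{j-1}\wedge\omega^{n-j}$ gives
\begin{equation}\label{stokes}
\int_Nw_j\,\eta\wedge\omega^n=\int_N\theta(\xi)\,w_{j-1}\,\eta\wedge\omega^n .
\end{equation}
By Proposition~\ref{hom}, the functions $w_j$ are constant. So \eqref{stokes} yields $w_n=w_1^{\,n}\neq0$, and $\rho$ is non-degenerate on $\D$.

For $X\in\f g$, the operator $L_X-\nabla^c_X$ acts on $|\Lambda^n\D^+|$ as multiplication by a function $\psi_X$. Since $\f g$ preserves the connection,
\begin{equation}\label{psi}
\rho(X,Y)=-\psi_{[X,Y]}\qquad(X,Y\in\f g).
\end{equation}

Fix a periodic point $x$ and consider the linear form $\psi(X)=\psi_X(x)$. It is $F_*$-invariant, so it vanishes on the summands $\f g_\pm$ of \eqref{grading}. It also vanishes on $\xi$. If $X\in\f g_0$, then $X_x\in\R\xi$. Hence $\psi(X)$ is the trace of $\ad X$ on the subspace $\D^+_x$ of $\f g/\f g_{\mu(x)}$.

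The ideal $[\f g,\f r]$ is graded by \eqref{grading} and consists of $\ad$-nilpotent elements. Therefore $\psi$ vanishes on it. By \eqref{psi} and Proposition~\ref{hom}, the values of $\f r$ at $x$ lie in the kernel of $\rho$, which is $\R\xi$. Remark~\ref{ideal} gives $\f r=\R\xi$.

By Theorem~\ref{th-semisimple}, the Anosov splitting is smooth. Proposition~\ref{BFL} now provides $\beta$, $M$ and a conjugacy between finite coverings, which preserves the contact forms.

For $n\geq2$, the covering of $T_1M$ is again a unit tangent sphere bundle, and Proposition~\ref{list} identifies the structure. For $n=1$, the lines $\D^\pm$ are $E^u$ and $E^s$, which is again \eqref{examples}.
\end{proof}

\begin{Cor}\label{einstein}
The conclusion of Theorem~\ref{th-closed} holds for every closed paraSasakian manifold of dimension $2n+1$ whose Reeb flow is Anosov and whose mean scalar curvature differs from $2n$. In particular, it holds for every closed paraSasakian Einstein manifold with Anosov Reeb flow.
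\end{Cor}

\begin{Rk}
Every closed locally symmetric space of negative curvature occurs in the Einstein case, up to scale. Take $P_u$ definite in \eqref{examples}, and trivialise $|\Lambda^n\D^+|$ by the Riemannian volume of $u^\perp$. The flow multiplies this trivialisation by $e^{t\,{\rm tr}P}$. Hence $\theta$ is flow-invariant and $\theta(\xi)$ is a non-zero constant.

An invariant $1$-form vanishes on $E^s\oplus E^u$, so $\rho$ is a non-zero constant multiple of $\omega$. A $\D$-homothetic deformation rescales the transverse metric, and a suitable one makes the structure Einstein.
\end{Rk}

\begin{Rk}
Equation \eqref{stokes} does not use the Anosov property. For $j=1$, it shows that the mean Webster curvature equals, up to sign, the mean of the sum of the Lyapunov exponents on $\D^+$. By Pesin's formula, the Reeb flow of \emph{every} closed paraSasakian Einstein manifold therefore has positive entropy.

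We have not shown that this flow must be Anosov. Such a result would exclude, for $n\geq2$, closed manifolds locally modelled on the paraSasakian Einstein space $SL(n+1,\R)/SL(n,\R)$. We also leave open whether the curvature hypothesis in Theorem~\ref{th-closed} can be dropped. Theorem~\ref{th-T1M} needs neither hypothesis.
\end{Rk}

\end{document}
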